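\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[A short proof of persistent anisotropy]{A short proof of persistent anisotropy in\\ multi-dimensional branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

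\begin{abstract}
  The long-run lead of a branching Brownian motion in $\R^d$ in each direction is encoded by a random function on the sphere, the limit of the critical derivative martingale.
  Graham, Mytnik, and Ryzhik proved that for $d \geq 2$, this function belongs to $L^{(d-1)/(d-2)}$ on no open set, where the exponent is $\infty$ if $d = 2$.
  We give a short proof of their theorem, including the endpoint exponent and the planar case.
  Optional stopping and L\'evy's zero--one law take the place of their analysis of radial excursions and the Fisher--KPP equation.
  Beyond textbook tools, we use only the one-dimensional convergence theorem of Lalley and Sellke.
\end{abstract}

\maketitle

\section{Introduction}

Branching Brownian motion (BBM) models a population that diffuses and multiplies.
Chance events early in its history leave a permanent mark on the position of its frontier.
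On the line, this has been understood since the work of Bramson~\cite{Bramson78} and Lalley and Sellke~\cite{LalSel87}.
In higher dimensions, where the theory is more recent~\cite{Mallein15,StaBerMal21,BerKimLubMalZei24}, the mark depends on the direction.
Graham, Mytnik, and Ryzhik~\cite{GraMytRyz26} discovered that this dependence is very rough.
The purpose of this note is to derive their result from elementary martingale arguments.

We use the normalization of~\cite{GraMytRyz26}.
The process starts from one particle at the origin of $\R^d$.
Particles move independently as Brownian motions with generator~$\Delta$, so each coordinate has variance $2t$ at time $t$, and each particle divides in two at rate~$1$.
Let $\cP_t$ be the set of particles alive at time $t$; at a branching time, it contains both children.
For $u \in \cP_t$ and $s \leq t$, let $X_s(u)$ be the position at time $s$ of $u$ or its ancestor.

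For each $\theta \in S^{d-1}$, the projection $\theta \cdot X$ is a one-dimensional BBM.
Its leading particle lies at $2t - \frac{3}{2}\log t$, up to a tight error~\cite{Bramson78}.
To each $u \in \cP_t$ we attach a \emph{lag} and a \emph{weight}, both functions on the sphere:
\begin{equation*}
  y_t^u(\theta) \coloneqq 2t - \theta \cdot X_t(u) \qquad \text{and} \qquad w_t^u(\theta) \coloneqq \e^{-y_t^u(\theta)}.
\end{equation*}
The critical additive and derivative martingales are
\begin{equation*}
  W_t(\theta) \coloneqq \sum_{u \in \cP_t} w_t^u(\theta) \qquad \text{and} \qquad Z_t(\theta) \coloneqq \sum_{u \in \cP_t} y_t^u(\theta)\, w_t^u(\theta).
\end{equation*}
The second has a positive limit $Z_\infty(\theta)$~\cite{LalSel87}.
By the ergodic theorem of Arguin, Bovier, and Kistler~\cite{ArgBovKis13}, $\log Z_\infty(\theta)$ measures, up to a deterministic constant, the lasting shift of the frontier in direction~$\theta$.

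The function $Z_\infty$ is almost surely integrable on the sphere, by work of Stasi\'nski, Berestycki, and Mallein~\cite{StaBerMal21}.
The theorem that we reprove limits any improvement of this integrability.
Set
\begin{equation*}
  p_d \coloneqq \frac{d-1}{d-2} \quad \text{for } d \geq 3 \qquad \text{and} \qquad p_2 \coloneqq \infty.
\end{equation*}
\begin{theorem}[{\cite[Theorem~1.1]{GraMytRyz26}}]
  \label{thm:main}
  Let $d \geq 2$.
  With probability one,
  \begin{equation*}
    \norm{Z_\infty}_{L^p(U)} = \infty
  \end{equation*}
  simultaneously for all nonempty open sets $U \subset S^{d-1}$ and all $p \in [p_d, \infty]$.
\end{theorem}
\noindent
In particular, every open set of directions contains pairs whose lasting shifts differ by as much as one likes.

The proof in~\cite{GraMytRyz26} first finds exceptional particles and then follows their descendants.
It establishes an integral test for the maximal radial displacement, which supplies particles at radius $2t + \frac{d-2}{2}\log t + \log\log t$ in every sector.
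It then shows that their offspring create enough mass, and that this mass stays in a narrow cone.
Each of these stages requires sub- or supersolutions of the Fisher--KPP equation, and the argument also draws on a convergence theorem from~\cite{BerKimLubMalZei24}.
Much of the effort goes into the endpoint $p = p_d$, which is the only case when $d = 2$.

We do not look for exceptional particles.
We show that \emph{every} particle $u \in \cP_t$ has a chance of order at least $\min\{\norm{w_t^u}_{L^p}, 1\}$ to make $\norm{Z_\infty}_{L^p}$ large through its own descendants.
These chances are independent.
If $\norm{Z_\infty}_{L^p}$ is finite, L\'evy's zero--one law therefore forces $\sum_u \norm{w_t^u}_{L^p}$ to vanish as $t \to \infty$.
But when $p = p_d$, this sum is comparable to $\sqrt{t}\,\norm{W_t}_{L^1}$, which does not vanish.
The argument treats all $d \geq 2$ at once and works directly at the endpoint.
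It does not recover the integral test of~\cite{GraMytRyz26}, which is of interest in its own right, and we do not address whether the exponent $p_d$ is sharp.
\medskip

Several ingredients have one-dimensional precedents.
The $1/x$ tail of $Z_\infty(\theta)$ is known from work of Buraczewski~\cite{Buraczewski09} and of Berestycki, Berestycki, and Schweinsberg~\cite{BerBerSch13}.
Our Proposition~\ref{prop:tail} is a version of the lower bound for weighted $L^p$ norms.
Its proof adapts Doob's maximal identity, together with a stopping-time comparison between the supremum of a branching martingale and its limit of the kind used by Biggins~\cite{Biggins79}.
Lemma~\ref{lem:additive} is a weak form of the Seneta--Heyde scaling of Hu and Shi~\cite{HuShi09} and A\"id\'ekon and Shi~\cite{AidShi14}; see also~\cite{BouMai19}.
We need so little of it that a standard barrier computation suffices.
The interplay of the $1/x$ tail with the scale $t^{-1/2}$ of $W_t$ underlies the $1$-stable fluctuations found by Maillard and Pain~\cite{MaiPai19}.
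The insight that this effect is of leading order when $d \geq 2$ belongs to~\cite{GraMytRyz26}, where one also finds the use of Laplace's method to evaluate the contribution of a single particle.
Our contribution is to combine these ideas through $L^p$ norms of the weights and L\'evy's law, which makes both the excursions and the localization unnecessary.

\subsection*{Organization}

Section~\ref{sec:outline} states two estimates and deduces Theorem~\ref{thm:main} from them.
We prove the first, a tail bound, in Section~\ref{sec:tail}, and the second, a lower bound on the additive martingale, in Section~\ref{sec:additive}.

\section{Proof outline}
\label{sec:outline}

Throughout, $\sigma$ is the uniform probability measure on $S^{d-1}$ and $\norm{\cdot}_p$ is the norm of $L^p(\sigma)$.
We let $(\cF_t)_{t \geq 0}$ be the usual augmentation of the natural filtration of the BBM.
The implied constants in $\lesssim$ and $\asymp$ depend only on $d$.

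\subsection{Particle weights and the derivative martingale}

Our one external input is the following classical result; see also~\cite{Kyprianou04}.
\begin{theoremalph}[\cite{LalSel87}]
  \label{thm:LS}
  Fix $\theta \in S^{d-1}$.
  Almost surely, as $t \to \infty$, the positive martingale $W_t(\theta)$ tends to $0$ and $Z_t(\theta)$ tends to a limit in $(0, \infty)$.
\end{theoremalph}
\noindent
To fix a jointly measurable version, let $Z_\infty(\theta)$ be the limit of $Z_n(\theta)$ along $n \in \N$ when this limit exists in $(0,\infty)$, and $0$ otherwise.
The law of the function $Z_\infty$ is invariant under rotations.

Let $\tau$ be a stopping time, and work on the event $\{\tau < \infty\}$.
By the branching property~\cite{Chauvin91}, given $\cF_\tau$, the families descending from the particles $u \in \cP_\tau$ are independent BBMs once we recenter them in space and time.
Denote their martingales by $W^u$ and $Z^u$.
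Lags add along lines of descent, so
\begin{equation*}
  Z_{\tau + s} = \sum_{u \in \cP_\tau} w_\tau^u \big(Z_s^u + y_\tau^u W_s^u\big).
\end{equation*}
We let $s \to \infty$.
Theorem~\ref{thm:LS} and Fubini's theorem show that almost surely on $\{\tau < \infty\}$,
\begin{equation}
  \label{eq:decomp}
  Z_\infty = \sum_{u \in \cP_\tau} w_\tau^u Z_\infty^u \qquad \sigma\text{-almost everywhere}.
\end{equation}
Given $\cF_\tau$, the functions $Z_\infty^u$ are independent copies of $Z_\infty$.

All terms in \eqref{eq:decomp} are nonnegative, so one large term makes $Z_\infty$ large.
Our first estimate bounds the probability of such a term from below.
\begin{proposition}
  \label{prop:tail}
  There is a universal constant $c \in (0,1)$ such that for every $p \in (1, \infty]$ and every continuous $f \colon S^{d-1} \to (0, \infty)$,
  \begin{equation*}
    \P\big(\norm{f Z_\infty}_p > 1\big) \geq c \min\{\norm{f}_p, 1\}.
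  \end{equation*}
\end{proposition}
\noindent
The bound is linear in $\norm{f}_p$, so we are led to the sum of the norms $\norm{w_t^u}_p$.
The sum of the weights themselves is $W_t$, and our second estimate says that it does not decay too fast.
\begin{lemma}
  \label{lem:additive}
  Fix $\theta \in S^{d-1}$.
  The sequence $(\sqrt{n}\, W_n(\theta))_{n \in \N}$ does not converge to $0$ in probability.
\end{lemma}

To connect the two estimates, we compare the $L^p$ and $L^1$ norms of one weight.
For a unit vector $\theta_0$ and $r \geq 1$, polar coordinates give
\begin{equation*}
  \int_{S^{d-1}} \e^{r(\theta \cdot \theta_0 - 1)} \dd\sigma(\theta) \asymp \int_0^\pi \e^{-r(1 - \cos\varphi)} (\sin\varphi)^{d-2} \dd\varphi \asymp r^{-\frac{d-1}{2}}.
\end{equation*}
Indeed, $1 - \cos\varphi \asymp \varphi^2$ and $\sin\varphi \leq \varphi$ on $[0,\pi]$, while $\sin\varphi \asymp \varphi$ on $[0,1]$.
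Suppose $R \coloneqq \abs{X_t(u)} \geq 1$.
Taking $r = pR$, we find
\begin{equation*}
  \norm{w_t^u}_p \asymp R^{-\frac{d-1}{2p}} \e^{R - 2t} \qquad \text{for } p \in \{1, p_d\};
\end{equation*}
when $p = \infty$, this is immediate.
Since $\frac{d-1}{2}\big(1 - \frac{1}{p_d}\big) = \frac{1}{2}$ for every $d \geq 2$, we obtain
\begin{equation}
  \label{eq:Laplace}
  \norm{w_t^u}_{p_d} \asymp \abs{X_t(u)}^{1/2}\, \norm{w_t^u}_1 \qquad \text{whenever } \abs{X_t(u)} \geq 1.
\end{equation}
This is the only place where the value of $p_d$ matters.
The particles that carry $W_t$ lie at a distance of order $t$ from the origin, so \eqref{eq:Laplace} provides exactly the factor $\sqrt{t}$ in Lemma~\ref{lem:additive}.

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By H\"older's inequality, it is enough to treat $p = p_d$.
  Because the sphere has a countable base, it is also enough to treat one deterministic nonempty open set $U$.
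  We suppose that
  \begin{equation*}
    q \coloneqq \P\big(\norm{Z_\infty}_{L^p(U)} < \infty\big) > 0
  \end{equation*}
  and derive a contradiction.
  \smallskip

  \emph{Step 1: from $U$ to the whole sphere.}
  We use the standard zero--one law for inherited properties.
  Take $\tau = 1$ in \eqref{eq:decomp}.
  Each weight is bounded away from zero on the sphere, so $Z_\infty \in L^p(U)$ implies $Z_\infty^u \in L^p(U)$ for all $u \in \cP_1$.
  Hence $q \leq \E\, q^{\#\cP_1}$.
  As $\#\cP_1 \geq 1$ always and $\#\cP_1 \geq 2$ with positive probability, this rules out $0 < q < 1$.
  Thus $q = 1$.
  Finitely many rotations of $U$ cover the sphere, so rotation invariance yields
  \begin{equation}
    \label{eq:finite}
    \norm{Z_\infty}_p < \infty \quad \text{almost surely}.
  \end{equation}

  \emph{Step 2: the norms of the weights have vanishing sum.}
  For $n \in \N$, define
  \begin{equation*}
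    S_n \coloneqq \sum_{u \in \cP_n} \norm{w_n^u}_p.
  \end{equation*}
  Fix $K \in \N$.
  If $\norm{Z_\infty}_p \leq K$, then by \eqref{eq:decomp}, $\norm{w_n^u Z_\infty^u}_p \leq K$ for every $u \in \cP_n$.
  Given $\cF_n$, the latter events are independent.
  Applying Proposition~\ref{prop:tail} to $f = w_n^u/K$, we get
  \begin{equation*}
    \P\big(\norm{Z_\infty}_p \leq K \mid \cF_n\big) \leq \prod_{u \in \cP_n} \Big(1 - c \min\Big\{\frac{\norm{w_n^u}_p}{K}, 1\Big\}\Big) \leq \exp\Big(-c \min\Big\{\frac{S_n}{K}, 1\Big\}\Big).
  \end{equation*}
  By L\'evy's zero--one law, the left side tends to $1$ almost surely on $\{\norm{Z_\infty}_p \leq K\}$.
  Hence $S_n \to 0$ almost surely on this event.
  Taking the union over $K$ and using \eqref{eq:finite}, we conclude that $S_n \to 0$ almost surely.
  \smallskip

  \emph{Step 3: contradiction.}
  Let $n \geq 2$ and $u \in \cP_n$.
  If $\abs{X_n(u)} \geq n/2$, then \eqref{eq:Laplace} gives $\sqrt{n}\,\norm{w_n^u}_1 \lesssim \norm{w_n^u}_p$.
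  Otherwise, $w_n^u \leq \e^{-3n/2}$ on the whole sphere.
  Summing over $u$,
  \begin{equation*}
    \sqrt{n}\, \norm{W_n}_1 \lesssim S_n + \sqrt{n}\, \e^{-3n/2}\, \#\cP_n.
  \end{equation*}
  The last term has mean $\sqrt{n}\,\e^{-n/2}$, so $\sqrt{n}\,\norm{W_n}_1 \to 0$ in probability.
  The law of $W_n(\theta)$ is the same for all $\theta$.
  Thus for any fixed $\theta$,
  \begin{equation*}
    \E \min\{\sqrt{n}\, W_n(\theta), 1\} = \E \int_{S^{d-1}} \min\{\sqrt{n}\, W_n, 1\} \dd\sigma \leq \E \min\{\sqrt{n}\, \norm{W_n}_1, 1\} \to 0.
  \end{equation*}
  This contradicts Lemma~\ref{lem:additive}.
  Hence $q = 0$.
\end{proof}

\section{Weighted tails: the proof of Proposition~\ref{prop:tail}}
\label{sec:tail}

Fix $p \in (1, \infty]$ and a positive continuous function $f$ on $S^{d-1}$.
We twice use Minkowski's integral inequality, which states that
\begin{equation}
  \label{eq:Minkowski}
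  \norm{\E F}_p \leq \E \norm{F}_p
\end{equation}
for any jointly measurable random function $F \geq 0$ on the sphere.

We begin with $W_t$ in place of $Z_\infty$.
This martingale has mean $1$ and limit $0$, and its jumps at most double it.
It must therefore reach a high level $K$ with probability of order $1/K$.
The same reasoning applies to its weighted norm.
\begin{lemma}
  \label{lem:hitting}
  Given $K > 0$, let $\tau \coloneqq \inf\{t \geq 0 : \norm{f W_t}_p \geq K\}$.
  Then
  \begin{equation*}
    \P(\tau < \infty) \geq \min\Big\{\frac{\norm{f}_p}{2K}, 1\Big\}.
  \end{equation*}
\end{lemma}
\begin{proof}
  Since $W_0 \equiv 1$, we have $\tau = 0$ if $\norm{f}_p \geq K$.
  Assume that $\norm{f}_p < K$.
  Between branching times, $t \mapsto W_t$ is continuous in the uniform norm on the sphere.
  At a branching time one summand is duplicated, so $W_t \leq 2 W_{t-}$ pointwise.
  It follows that $F_n \coloneqq f W_{n \wedge \tau}$ satisfies
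  \begin{equation}
    \label{eq:overshoot}
    \norm{F_n}_p \leq 2K \quad \text{for all } n \in \N.
  \end{equation}
  Optional stopping gives $\E F_n(\theta) = f(\theta)$ for every $\theta$.

  Let $F \coloneqq f W_\tau$ on $\{\tau < \infty\}$ and $F \coloneqq 0$ on $\{\tau = \infty\}$.
  By Theorem~\ref{thm:LS}, $F_n \to F$ almost everywhere with respect to $\P \otimes \sigma$.
  By \eqref{eq:overshoot}, the sequence $(F_n)$ is bounded in $L^p(\P \otimes \sigma)$.
  As $p > 1$, it is uniformly integrable, and thus converges to $F$ in $L^1(\P \otimes \sigma)$.
  Hence $\E F = f$ almost everywhere on the sphere.
  Now \eqref{eq:Minkowski} and \eqref{eq:overshoot} yield
  \begin{equation*}
    \norm{f}_p = \norm{\E F}_p \leq \E \norm{F}_p \leq 2K\, \P(\tau < \infty).
    \qedhere
  \end{equation*}
\end{proof}

It remains to see that $Z_\infty$ inherits a fixed fraction of the norm of $W_\tau$ with a fixed positive probability.

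\begin{proof}[Proof of Proposition~\ref{prop:tail}]
  Let $m \coloneqq \E \min\{Z_\infty(\theta), 1\}$.
  This number depends on neither $\theta$ nor $d$, and $m \in (0, 1]$ by Theorem~\ref{thm:LS}.
  Let $\tau$ be the stopping time in Lemma~\ref{lem:hitting} with $K \coloneqq 4/m$.
  On $\{\tau < \infty\}$, right-continuity implies that $\norm{f W_\tau}_p \geq K$.
  On this event, define
  \begin{equation*}
    V \coloneqq f \sum_{u \in \cP_\tau} w_\tau^u \min\{Z_\infty^u, 1\} \qquad \text{and} \qquad \xi \coloneqq \frac{\norm{V}_p}{\norm{f W_\tau}_p}.
  \end{equation*}
  We have $0 \leq V \leq f W_\tau$, so $\xi \leq 1$.
  Given $\cF_\tau$, the weights are fixed and each $Z_\infty^u$ is a copy of $Z_\infty$, so $V$ has conditional mean $m f W_\tau$.
  Applying \eqref{eq:Minkowski} under the conditional law, we find
  \begin{equation*}
    m \leq \E[\xi \mid \cF_\tau] \leq \frac{m}{2} + \P\Big(\xi \geq \frac{m}{2} \Bigm| \cF_\tau\Big) \quad \text{on } \{\tau < \infty\}.
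  \end{equation*}
  Thus $\xi \geq m/2$ with conditional probability at least $m/2$.
  When this occurs, \eqref{eq:decomp} gives
  \begin{equation*}
    \norm{f Z_\infty}_p \geq \norm{V}_p \geq \frac{mK}{2} = 2.
  \end{equation*}
  By Lemma~\ref{lem:hitting},
  \begin{equation*}
    \P\big(\norm{f Z_\infty}_p > 1\big) \geq \frac{m}{2}\, \P(\tau < \infty) \geq \frac{m^2}{16} \min\{\norm{f}_p, 1\}.
    \qedhere
  \end{equation*}
\end{proof}

\section{The additive martingale: the proof of Lemma~\ref{lem:additive}}
\label{sec:additive}

The direction $\theta$ is now fixed, and we drop it from the notation.
The idea is that the particles contributing to $Z_n$ have lags of order at most $\sqrt{n}$, so $W_n$ cannot be much smaller than $Z_n/\sqrt{n}$.

For $u \in \cP_n$ and $s \leq n$, write $y_s^u = 2s - \theta \cdot X_s(u)$.
Let $B$ be a real Brownian motion with $B_0 = 1$ and variance $2s$ at time $s$.
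The many-to-one formula (see, e.g.,~\cite{HarHar09}), combined with Girsanov's theorem, states that for every measurable path functional $H \geq 0$,
\begin{equation}
  \label{eq:many-to-one}
  \E \sum_{u \in \cP_n} w_n^u\, H\big((1 + y_s^u)_{s \leq n}\big) = \E\, H\big((B_s)_{s \leq n}\big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:additive}]
  Define
  \begin{equation*}
    Q_n \coloneqq \sum_{u \in \cP_n} (1 + y_n^u)^3\, w_n^u\, \ind\big(1 + y_s^u > 0 \text{ for all } s \leq n\big),
  \end{equation*}
  and let $T$ be the first time that $B$ hits $0$.
  The martingales $B_s$ and $B_s^3 - 6 s B_s$ both start from $1$ and vanish at time $T$.
  Stopping them at $n \wedge T$ and using \eqref{eq:many-to-one}, we obtain
  \begin{equation*}
    \E Q_n = \E[B_n^3;\, T > n] = 1 + 6n\, \E[B_n;\, T > n] = 1 + 6n.
  \end{equation*}
  In particular, the sequence $(Q_n/n)_{n \in \N}$ is tight.

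  Now consider the event $G \coloneqq \{\sup_{t \geq 0} W_t < \e\}$.
  The maximal inequality for nonnegative martingales gives $\P(G) \geq 1 - \e^{-1} > 0$.
  On $G$, every weight stays below $\e$, so every lag stays above $-1$ and all the indicators in $Q_n$ equal $1$.
  Hence on $G$, H\"older's inequality yields
  \begin{equation*}
    Z_n + W_n = \sum_{u \in \cP_n} (1 + y_n^u)\, w_n^u \leq W_n^{2/3} Q_n^{1/3} = \big(\sqrt{n}\, W_n\big)^{2/3} \Big(\frac{Q_n}{n}\Big)^{1/3}.
  \end{equation*}
  If $\sqrt{n}\, W_n$ tended to $0$ in probability, so would the right side.
  By Theorem~\ref{thm:LS}, however, the left side tends to $Z_\infty > 0$ almost surely.
  Since $\P(G) > 0$, this is impossible.
\end{proof}

\end{document}
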